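\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\p}{\partial}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Leb}{\mathrm{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\title{Oscillations and strain coexistence in the prion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prion equation couples a growth-fragmentation equation to a balance of monomers. With equal removal rates it is also a size-structured chemostat. Global stability of its endemic equilibrium has been proved in cases that reduce to ordinary differential equations, and left open in general. We show that it fails for constant polymerisation and degradation rates and equal splitting at rate $x^\gamma$. For large $\gamma$ the unique endemic equilibrium is nonlinearly unstable as soon as the monomer supply exceeds its critical value by a fraction of order $1/\gamma$, and periodic solutions exist. Competitive exclusion fails too: two strains with different thresholds coexist periodically for an open set of parameters. The proofs rest on a fixed point problem for the flux of newborn polymers.
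\end{abstract}

\noindent{\bf AMS Class. No.} Primary: 35Q92, 35B10, 35B35; Secondary: 35B32, 45D05, 92D25

\section*{Introduction}

Prion aggregates lengthen by capturing monomers and multiply by breaking. The standard description of this process \cite{MJN,GPW} involves the concentration $V(t)$ of monomers and the density $u(t,x)$ of polymers of size $x$. For polymers that grow at speed $V$ and break in the middle, it reads
\begin{subequations}\label{prion}
\begin{align}
&V'=\lambda-\delta V-V\int_0^\infty u(t,x)\diff x,\label{prionV}\\
&\p_tu+V\p_xu+(\mu+\beta(x))u=4\beta(2x)u(t,2x),\qquad u(t,0)=0.\label{prionu}
\end{align}
\end{subequations}
Here $\lambda>0$ is the supply of monomers, $\delta,\mu>0$ are degradation rates and $\beta$ is the splitting rate. For $\delta=\mu$ this is also a chemostat, in which cells structured by size take up a substrate $V$ and divide in two \cite{MD,CF}.

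The basic question is whether the endemic equilibrium attracts the nontrivial solutions. It does when $\beta$ is linear and breakage is uniform, because the first moments then obey a closed system \cite{PPWZ,EPW}. A reduction to ordinary differential equations also gives convergence when polymerisation is proportional to size and $\beta$ is a power law \cite{G12,G15}. For general coefficients, \cite{C09,C10} analysed the stability of the disease-free state and left that of the endemic state open. The closest results in the negative direction use further ingredients. Size-dependent polymerisation can make the Perron eigenvalue non-monotone in $V$, which allows several equilibria \cite{CDG}. Periodic solutions appear when the incidence is made a suitable nonlinear function of the polymer distribution \cite{G12}, and a second monomer species was introduced in \cite{DFMR} to account for observed oscillations.

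For the chemostat, convergence and competitive exclusion hold in models where the probability of dividing is prescribed per unit of size gained, so that a change of time makes the size equation linear \cite{DLAM,Cushing,SW}. This device is not available when it is prescribed per unit of time, as in \eqref{prion} and in \cite{CF,CCF}. Cycles have been found in age-structured chemostats \cite{HN,TK}, and coexistence through cycles is a classical mechanism in other models \cite{AM,FSW}. To our knowledge, neither phenomenon has been established for \eqref{prion}.

We take a power law
\[
\beta(x)=\beta_0x^\gamma,\qquad \beta_0>0,\quad\gamma\geq1 .
\]
In a solution, $V$ is positive and $C^1$, $u$ is nonnegative and continuous in time with values in $\Leb^1((1+x^\gamma)\diff x)$, and \eqref{prionu} holds along characteristics. By \cite{Michel,DG}, for each constant $V>0$ there is exactly one number $\Lambda(V)$ for which
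\[
VU'+(\Lambda+\beta)U=4\beta(2x)U(2x),\qquad U(0)=0,
\]
has a nonnegative solution with integral $1$, and this solution is unique. By scaling, $\Lambda(V)$ is a positive multiple of $V^{\gamma/(\gamma+1)}$. There is thus a unique \emph{threshold} $V_*$ with $\Lambda(V_*)=\mu$. We set
\[
R=\frac{\lambda}{\delta V_*},\qquad d=\frac\delta\mu .
\]
An endemic equilibrium exists if and only if $R>1$, and it is then unique.

\begin{theorem}\label{main}
Fix $d>0$ and $\varepsilon\in(0,1)$, and let
\[
c_*=\frac{\pi^4}{3\log2}\Big(1+\frac{4\pi^2}{(d\log 2)^2}\Big).
\]
The following holds for all sufficiently large $\gamma$.
\begin{enumerate}
\item[(i)] For every $R\geq1+(1+\varepsilon)c_*/\gamma$ the endemic equilibrium of \eqref{prion} is unstable. More precisely, some nonstationary solution, defined for $t\leq0$, converges to it in $\R\times\Leb^1((1+x^\gamma)\diff x)$ as $t\to-\infty$.
\item[(ii)] For some $R$ with $|\gamma(R-1)-c_*|\leq\varepsilon$, system \eqref{prion} has a nonconstant periodic solution, whose period $t_0$ satisfies $|\mu t_0-\log2|\leq\varepsilon$.
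\end{enumerate}
\end{theorem}

The mechanism is a resonance at the doubling time. A wave of splitting raises the number of polymers and lowers $V$. The polymers that follow then split at a smaller size, and their fragments catch up with the wave. This effect has order $1/\gamma$, whereas the randomness of the splitting size damps the wave at order $1/\gamma^2$.

Now add a second strain, whose polymers grow at speed $\tau Vx$, are degraded at rate $\mu$, and fragment in any way that conserves mass. It acts on $V$ through its mass $P$ only, and \eqref{prionV} is replaced by
\begin{equation}\label{two}
V'=\lambda-\delta V-V\int_0^\infty u\diff x-\tau VP,\qquad P'=(\tau V-\mu)P .
\end{equation}
Its threshold is $\widetilde V=\mu/\tau$. If $\widetilde V\neq V_*$, no equilibrium contains both strains, and the exclusion principle predicts that the one with the higher threshold dies out.

\begin{theorem}\label{coex}
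Fix $d>0$, let $R^\dagger=\frac12+\frac{2\pi^2}{d(\log2)^2}$, and let $I$ be a compact interval in $(1,\infty)\setminus\{R^\dagger\}$. For every sufficiently large $\gamma$ there is $\varepsilon_0>0$ with the following property. If $R\in I$, $0<|\widetilde V/V_*-1|<\varepsilon_0$, and $\widetilde V-V_*$ has the sign of $R^\dagger-R$, then \eqref{prionu}, \eqref{two} has a periodic solution with $u\not\equiv0$ and $P>0$.
\end{theorem}

The method comes from the study of the incremental model by Gabriel and Martin \cite{GM}. They use two variables that advance at the same speed to write the solution as a survivor function times a birth profile. That profile is a fixed point of an operator linking successive generations, which they analyse with the Laplace transform. Here the two variables are the size and the cumulated concentration $\int V\diff t$, and the operator depends on the unknown $V$. We apply to it a regeneration argument in the spirit of Nummelin \cite{Num}, followed by a standard Lyapunov--Schmidt reduction.

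Section~\ref{sec:red} turns \eqref{prionu} into a scalar renewal equation. Section~\ref{sec:bif} contains the proof of Theorem~\ref{main}, and Section~\ref{sec:two} that of Theorem~\ref{coex}. Remaining questions are listed in Section~\ref{sec:disc}.

\section{Reduction to a scalar renewal equation}\label{sec:red}

Put $p=\gamma+1$. Choose units of time $t_1$ and of size $x_1=V_*t_1$ such that $\beta_0t_1x_1^\gamma=p$. Measure $V$ in units of $V_*$, and $N=\int u\diff x$ and $Q=\tau P$ in units of $1/t_1$. The equations keep their form, with
\[
V_*=1,\qquad\beta(x)=px^{p-1},\qquad\delta=d\mu,\qquad\lambda=R\delta,
\]
and $\mu$ is now the Perron eigenvalue $\Lambda(1)$, which depends on $p$ only. With the clock $\theta=\int_0^tV$ and the function $a=1/V$, the system becomes
\begin{subequations}
\begin{align}
&\p_\theta u+\p_xu+a(\mu+\beta)u=f,\qquad f(\theta,y)=4a(\theta)\beta(2y)u(\theta,2y),\label{equ}\\
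&\p_\theta V=\lambda a-\delta-N-Q,\label{eqV}\\
&\p_\theta Q=\mu(1/\widetilde V-a)Q,\label{eqQ}
\end{align}
\end{subequations}
with $Q=0$ when there is one strain. The function $f(\theta,y)$ is the flux of polymers born with size $y$. Along a characteristic, both the birth size $y$ and the clock at birth $\theta-x+y$ are frozen. We therefore set
\begin{gather*}
\Psi_a(\theta;y,x)=\exp\Big(-\int_y^x(\mu+\beta(z))\,a(\theta-x+z)\diff z\Big),\\
u_f(\theta,x)=\int_0^x\Psi_a(\theta;y,x)f(\theta-x+y,y)\diff y,\qquad
T[a]f(\theta,y)=4a(\theta)\beta(2y)u_f(\theta,2y).
\end{gather*}
The operator $T[a]$ maps the births of one generation to those of the next.

One functional setting covers both periodic and backward solutions. Let $\Gamma$ be $\mathbb Z$ or $\mathbb N^2$, and let $n\mapsto z_n$ be an additive map from $\Gamma$ to $\{\Re z\geq0\}$. We denote by $\A$ the Banach algebra $\ell^1(\Gamma)$, and read $g\in\A$ as the function $\sum_ng_n\e^{z_n\theta}$ of $\theta\leq0$. Its norm dominates the supremum norm. The delays $g\mapsto g(\cdot-r)$, $r\geq0$, are strongly continuous contractions, and $\|(\p_\theta+\sigma)^{-1}\|\leq1/\sigma$ for $\sigma>0$. We let
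\[
\mathcal B=\{a\in\A:\|a-1\|<\tfrac12\},\qquad \mathcal Y=\Leb^1(\R_+,w(y)\diff y;\A),\qquad w(y)=1+(3y/2)^p .
\]
For $a\in\mathcal B$, expanding the exponential gives
\begin{equation}\label{Psi}
\|\Psi_a(\cdot;y,x)\|\leq\exp\big(-\tfrac12\mu(x-y)-\tfrac12(x^p-y^p)\big).
\end{equation}
For the moment $\mu$ is any number in $[1,2]$. Throughout, $p$ is large. The constants $C$ and the symbols $O(\cdot)$ do not depend on $p$, $\mu$ or $(z_n)$, and we write $O_p(\cdot)$ when dependence on $p$ is allowed.

\begin{lem}\label{duhamel}
The map $(a,f)\mapsto u_f$ is continuous from $\mathcal B\times\mathcal Y$ to $\Leb^1((1+\beta)\diff x;\A)$. For real $a$, the function $u_f$ solves \eqref{equ} if $f=T[a]f$, and then $N=\frac12(\p_\theta+\mu a)^{-1}\int f\diff y$.
\end{lem}

\begin{proof}
By \eqref{Psi} we have $\int_y^\infty(\mu+\beta)\|\Psi_a\|\diff x\leq2$, and continuity follows by dominated convergence. The definition of $u_f$ is Duhamel's formula for the transport equation with source $f$, and $f=T[a]f$ is the second relation in \eqref{equ}. Under this relation $a\int\beta u_f\diff x=\frac12\int f\diff y$. Integration in $x$ gives $\p_\theta N+\mu aN=\frac12\int f\diff y$, which has only one solution bounded on $\theta\leq0$.
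\end{proof}

For large $p$, most polymers are born near size $1/2$ and split near size $1$. Those which cross $b:=3/4$ forget their birth size. Accordingly we introduce
\[
L[a]f=u_f(\cdot,b),\qquad B[a]\varphi(\theta,y)=4a(\theta)\beta(2y)\Psi_a(\theta;b,2y)\,\varphi(\theta-2y+b)\,\mathbf 1_{\{2y>b\}}.
\]
Since $\Psi_a(\theta;y,x)=\Psi_a(\theta;b,x)\Psi_a(\theta-x+b;y,b)$ for $y<b<x$, we have $T=BL+T_0$. Here $T_0$ is the part of $T$ in which the mother is born with size $y\geq b$ or splits at size $x\leq b$. Let $\rho=8/9$.

\begin{lem}\label{split}
The operators $L[a]:\mathcal Y\to\A$, $B[a]:\A\to\mathcal Y$ and $T_0[a]:\mathcal Y\to\mathcal Y$ are holomorphic in $a\in\mathcal B$, with $\|L[a]\|+\|B[a]\|\leq C$ and $\|T_0[a]\|\leq C\rho^p$.
\end{lem}

\begin{proof}
Let $\xi$ be a standard exponential variable. By \eqref{Psi}, the kernel of $T[a]$ issued from $y$ is bounded in norm by $6$ times the law of $Z/2$, where $Z^p=y^p+2\xi$. Moreover
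\[
\E\,w(Z/2)=1+(3/4)^p(y^p+2).
\]
With $y=b$ this bounds $B$. For $y\geq b$ we have $w(y)\geq(3y/2)^p\geq\rho^{-p}$, so $\E\,w(Z/2)\leq C\rho^pw(y)$. For $y<b$ we have $\E[w(Z/2);Z\leq b]\leq2\,\mathbb P(2\xi\leq b^p)\leq b^p$. This bounds $T_0$, and $\|L\|\leq1$ by \eqref{Psi}. The kernels are holomorphic in $a$ and dominated uniformly on $\mathcal B$, so the operators are holomorphic.
\end{proof}

We can now eliminate the size variable. For $\varphi\in\A$, which stands for the flux through $b$, let
\[
f_\varphi=(1-T_0[a])^{-1}B[a]\varphi,\qquad K[a]\varphi=L[a]f_\varphi,\qquad J[a]\varphi=\frac12\int_0^\infty f_\varphi\diff y .
\]

\begin{prop}\label{scalar}
If $a\in\mathcal B$ is real, $\varphi\geq0$ and $\varphi=K[a]\varphi$, then $u_{f_\varphi}$ is a nonnegative solution of \eqref{equ}. Furthermore, up to errors that are holomorphic on $\mathcal B$ and $O(\rho^p)$ in operator norm,
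\begin{align}
K[a]\varphi(\theta)&=2\int_b^{2b}\beta(x)\,a(\theta-b+\tfrac x2)\,
\e^{-\int_b^x\beta(z)a(\theta-b-\frac x2+z)\diff z-\mu\int_{\theta-x/2}^\theta a}\,\varphi(\theta-\tfrac x2)\diff x,\label{K}\\
J[a]\varphi(\theta)&=\int_b^\infty\beta(x)\,a(\theta)\,\Psi_a(\theta;b,x)\,\varphi(\theta-x+b)\diff x.\label{J}
\end{align}
\end{prop}

\begin{proof}
If $\varphi=Lf_\varphi$ then $f_\varphi=T_0f_\varphi+BLf_\varphi=Tf_\varphi$, and Lemma~\ref{duhamel} applies. Every term of the Neumann series defining $f_\varphi$ is nonnegative. By Lemma~\ref{split}, replacing $f_\varphi$ by $B\varphi$ costs $O(\rho^p)$. So does removing $\beta$ from the exponential in $L$, since $\int_0^b\beta=b^p$. The substitution $x=2y$ then gives both formulas.
\end{proof}

Let $\xi,\xi'$ be independent standard exponential variables, and put
\[
X=\xi^{1/p},\qquad X'=(\xi+\xi')^{1/p}.
\]
The density of $X$ is $\beta(x)\e^{-x^p}$. For $p\geq2$, each exponential moment of $X$ and $X'$ is bounded uniformly in $p$. As $p\to\infty$,
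\begin{equation}\label{gumbel}
p(X-1)\to\log\xi,\qquad p(X'-X)\to\log(1+\xi'/\xi)
\end{equation}
in every $\Leb^q$, $q<\infty$. The first limit has variance $\pi^2/6$ and the second has mean $1$.

Formula \eqref{K} gives $K[1]1=2\,\E\,\e^{-\mu X/2}+O(\rho^p)$. By continuity, $K[1]1=1$ for some $\mu\in(1,2)$. Proposition~\ref{scalar} then yields a nonzero nonnegative stationary solution, so this value is the Perron eigenvalue. From now on $\mu$ takes this value, and we see that
\[
\mu\to\mu_\infty:=2\log2\qquad\text{as }p\to\infty .
\]
Finally let $\mathcal N[a]\varphi=\mu(\p_\theta+\mu a)^{-1}J[a]\varphi/J[1]1$, so that $\mathcal N[1]1=1$. Since \eqref{equ} is linear in $u$, its solution may be multiplied by any positive constant. It is therefore enough to find, for some $N_*>0$, a real solution with $\varphi>0$ of
\begin{equation}\label{S}
\varphi=K[a]\varphi,\qquad \p_\theta V=\lambda a-\delta-N-Q,\qquad\text{where } a=1/V,\quad N=N_*\,\mathcal N[a]\varphi .
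\end{equation}
The state $V=\varphi=1$, $Q=\lambda-\delta-N_*$ will be called the rest state. For $Q=0$ it is the endemic equilibrium.

\section{The bifurcation problem}\label{sec:bif}

\subsection{The characteristic function}

For $\Re s,\Re s'\geq0$, with a prime on $K$ and $J$ denoting the derivative in $a$, define
\begin{align*}
K[1]\e^{s\theta}&=(1-\Delta(s))\e^{s\theta},& K'[1](\e^{s\theta})\,\e^{s'\theta}&=m(s,s')\e^{(s+s')\theta},\\
J[1]\e^{s\theta}&=j(s)\e^{s\theta},& J'[1](\e^{s\theta})\,1&=j_1(s)\e^{s\theta}.
\end{align*}
These coefficients are Laplace transforms of finite measures, hence bounded, continuous, and holomorphic in the open half-plane. The function $1-\Delta$ is the transform of a probability measure on $(0,\infty)$. Thus $|\Delta|\leq2$, and $|\Delta(s)|\geq\Delta(\sigma)>0$ when $\Re s\geq\sigma>0$.

Perturb $a=1$ by $\alpha\e^{s\theta}$, with $\Delta(s)\neq0$. At first order $\varphi$ changes by $\alpha\e^{s\theta}m(s,0)/\Delta(s)$, $Q$ changes by $-\alpha\e^{s\theta}Q\mu/s$, and $\mathcal N$ changes by $\alpha\e^{s\theta}(G(s)-\mu/s)$, where
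\begin{equation}\label{G}
G(s)=\frac\mu s+\frac{\mu}{s+\mu}\Big(\frac{j(s)m(s,0)}{j(0)\Delta(s)}+\frac{j_1(s)}{j(0)}-1\Big).
\end{equation}
The linearised monomer equation is then $D(s)\alpha=0$, with
\[
D(s)=W(s)-N_*G(s),\qquad W(s)=s+\lambda+(\lambda-\delta)\frac\mu s .
\]
We put $V=1+v$ and write the second equation of \eqref{S} as
\begin{equation}\label{Sv}
v-(\p_\theta+1)^{-1}(v+\lambda a-\delta-N-Q)=0 .
\end{equation}
The linearisation of the system acts on the coefficients of $\e^{s\theta}$ in $(\varphi,v)$ as a $2\times2$ matrix $M(s)$. Its entries are bounded for $s$ away from $0$, and its determinant is $\Delta(s)D(s)/(s+1)$.

\begin{lem}\label{symbols}
Let $\kappa=2\pi^4/3$.
\begin{enumerate}
\item[(a)] $m(0,0)\to-\mu_\infty/2$ as $p\to\infty$.
\item[(b)] For $0\leq\Re s\leq1$ and $|\Im s|\geq1$ we have $|\Delta(s)|\geq1/(Cp^2)$ and $|G(s)|\leq Cp$.
\item[(c)] There are numbers $\omega_p\to4\pi$ such that, for each integer $k\geq1$, as $p\to\infty$ and $s\to4\pi ik$ with $\Re s\geq0$,
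\[
2\Delta(s)=s-ik\omega_p+\frac{k^2\kappa}{p^2}+o\big(|s-ik\omega_p|+p^{-2}\big),\qquad 2p\,\Delta(s)G(s)\to\mu_\infty .
\]
\item[(d)] If $s=i\omega$ with $\omega=\omega_p+O(p^{-2})$, then $4p^2m(s,0)m(-s,s)\to\mu_\infty(\mu_\infty+4\pi i)$.
\end{enumerate}
\end{lem}

\begin{proof}
We take $s$, $s'$ and $s+s'$ with real parts in $[0,1]$. By Cauchy's estimates, \eqref{K} and \eqref{J} can be differentiated in $a$ with an error $O(\rho^p)$. Extending the outer integrals to $(0,\infty)$, and starting the integrals of $\beta$ at $0$, costs $O(b^p)$. Fubini's theorem gives
\[
\E\Big[F(X)\int_0^X\beta(z)H(z)\diff z\Big]=\E[H(X)F(X')]
\]
for continuous $F,H$ of at most exponential growth. Hence, up to errors $O(\rho^p)$,
\begin{align}
\Delta(s)&=1-2\,\E\,\e^{-(\mu+s)X/2},\qquad\qquad j(s)=\E\,\e^{-(\mu+s)(X-b)},\label{Delta}\\
m(s,s')&=\ell(s,s')-2\mu\,\E\Big[\e^{-(\mu+s')X/2}\,\frac{1-\e^{-sX/2}}s\Big],\label{m}\\
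j_1(s)&=\E\Big[\e^{-\mu(X-b)}\Big(1-\e^{-(\mu+s)(X'-X)}-\mu\,\frac{1-\e^{-s(X-b)}}s\Big)\Big],\nonumber
\end{align}
where
\[
\ell(s,s')=2\e^{-sb}\,\E\big[\e^{sX}\big(\e^{-\sigma X}-\e^{-\sigma X'}\big)\big],\qquad\sigma=\tfrac12(\mu+s+s').
\]
By \eqref{gumbel} we have $|\ell|\leq C|\sigma|/p$ and, locally uniformly,
\begin{equation}\label{ell}
p\,\ell(s,s')=2\sigma\,\e^{s(1-b)-\sigma}+o(1).
\end{equation}
Taking $s=s'=0$ in \eqref{m} gives (a).

For $|s|\geq1$ the formulas above become
\begin{align}
m(s,s')&=\ell(s,s')+\frac\mu s\big(\Delta(s')-\Delta(s+s')\big)+O(\rho^p),\label{m2}\\
j_1(s)&=\frac\mu s\big(j(s)-j(0)\big)+O(|\mu+s|/p).\nonumber
\end{align}
Insert them in \eqref{G}. Since $\Delta(0)=0$, the terms in $\mu/s$ cancel and
\begin{equation}\label{G2}
G(s)=\frac{\mu\,j(s)}{(s+\mu)\,j(0)}\,\frac{\ell(s,0)+O(\rho^p)}{\Delta(s)}+O(1/p).
\end{equation}
In particular $|\Delta G|\leq C/p$. The measure $2\e^{-(\mu+\Re s)x/2}\,\mathbb P(X\in\diff x)$ has mass at most $1+O(\rho^p)$, and it dominates $1/C$ times the uniform law on $[1,1+1/p]$. At frequencies of modulus at least $1/2$, its Fourier transform is therefore at most $1-1/(Cp^2)$ in modulus. This proves (b).

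Let $\widetilde\E$ denote expectation after weighting by $\e^{-\mu X/2}$ and normalising, and put $x_p=\widetilde\E X$ and $\omega_p=4\pi/x_p$. By \eqref{gumbel}, $x_p\to1$ and $p^2\,\widetilde\E(X-x_p)^2\to\pi^2/6$. From \eqref{Delta} and $\Delta(0)=0$,
\begin{align*}
1-\Delta(s)&=\e^{-(s-ik\omega_p)x_p/2}\;\widetilde\E\,\e^{-s(X-x_p)/2}+O(\rho^p)\\
&=\e^{-(s-ik\omega_p)x_p/2}\Big(1+\frac{s^2\pi^2}{48p^2}+o(p^{-2})\Big).
\end{align*}
Since $s^2\to-16\pi^2k^2$, this is the first part of (c). The second follows from \eqref{G2} and \eqref{ell}, because $j(s)/j(0)=\e^{-s(1-b)}+o(1)$, $\Delta(s)\to0$ and $\e^{-(\mu+s)/2}\to1/2$. In (d) we have $\Delta(s)=O(p^{-2})$ by (c), so \eqref{m2} and \eqref{ell} give the limit.
\end{proof}

\subsection{An orbit leaving the equilibrium}

In this subsection $Q=0$ and $\lambda=\delta+N_*$. Let $\delta_\infty=d\mu_\infty$ and
\[
\nu_0=\frac{\kappa(\delta_\infty^2+16\pi^2)}{\mu_\infty\delta_\infty}=\delta_\infty c_* .
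\]

\begin{prop}\label{unstable}
Let $\varepsilon>0$. For $p$ large and every $N_*\geq(1+\varepsilon)\nu_0/p$, system \eqref{S} has a real nonconstant solution on $\theta\leq0$, with $\varphi>0$, which tends to the rest state as $\theta\to-\infty$.
\end{prop}

We first locate a growing mode.

\begin{lem}\label{root}
Under the same hypotheses, $D$ has a zero with positive real part.
\end{lem}

\begin{proof}
Let $z=N_*/W(4\pi i)$. We have $\Re W(4\pi i)=\lambda$ and $|W(4\pi i)|\leq C\lambda$, with $C$ depending on $d$. So $|z|\leq1$ and $\Re z\geq|z|/C$. Moreover $\Re z=N_*\lambda/|W(4\pi i)|^2$. When $p\to\infty$ and $N_*\to0$, the quantity $\mu\lambda/|W(4\pi i)|^2$ tends to $\kappa/\nu_0$. When $N_*$ stays away from $0$, so does $\Re z$. For $p$ large it follows that $\mu\Re z\geq(1+\varepsilon/2)\kappa/p$ for all admissible $N_*$. Consequently
\[
s_0:=i\omega_p-\frac\kappa{p^2}+\frac{\mu z}p\qquad\text{satisfies}\qquad\Re s_0\geq\frac1{C_\varepsilon}\Big(\frac1{p^2}+\frac{|z|}p\Big).
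\]
On the disc $|s-s_0|\leq\frac12\Re s_0$ we have $s\to4\pi i$ and $W(s)/W(4\pi i)\to1$, uniformly in $N_*$. By Lemma~\ref{symbols}(c), on this disc,
\[
\frac{2\Delta(s)D(s)}{W(s)}=s-s_0+o\Big(\frac1{p^2}+\frac{|z|}p\Big).
\]
Rouch\'e's theorem gives a zero in the disc, and $\Delta$ does not vanish there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unstable}]
Fix $p$ and $N_*$. In each half-plane $\Re s\geq\sigma>0$ the function $G$ is bounded, so $D(s)=s+O_p(1)$ has finitely many zeros. By Lemma~\ref{root} we can choose a zero $s$ whose real part $\sigma>0$ is maximal. The matrices $M(z)^{-1}$ are then uniformly bounded for $\Re z\geq2\sigma$.

Take $\Gamma=\mathbb N^2$ and $z_{(k,l)}=ks+l\bar s$, and let $\mathbf e$ be the vector in the kernel of $M(s)$ whose $v$-component is $1$. We look for
\[
(\varphi-1,v)=h\big(\mathbf e\,\e^{s\theta}+\bar{\mathbf e}\,\e^{\bar s\theta}\big)+g,
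\]
with $h>0$ small and $g\in\A^2$ supported on $k+l\geq2$. The first term is annihilated by the linearisation. The nonlinear terms are built from products and delays, so they too are supported on $k+l\geq2$, and on these indices the linearisation has a bounded inverse. The system is holomorphic and bounded near the rest state. By Cauchy's estimates its nonlinear part has Lipschitz constant $O_p(h)$ on a ball of radius $O_p(h)$. The contraction principle thus gives a solution with $\|g\|=O_p(h^2)$. By uniqueness $g_{(l,k)}=\overline{g_{(k,l)}}$, so it is real. For small $h$ we have $\varphi>0$, and $v=2h\Re\e^{s\theta}+O_p(\e^{2\sigma\theta})$ is not constant.
\end{proof}

\subsection{Periodic orbits}

Take now $\Gamma=\mathbb Z$ and $z_k=ik\omega$, and denote the mean over a period by $\langle\cdot\rangle$. We use the parameters $(\eta,\nu)$ given by
\[
\omega=\omega_p+\eta/p^2,\qquad N_*=\nu/p .
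\]
System \eqref{S} is closed in one of two ways.
\begin{enumerate}
\item[(I)] \emph{One strain.} We set $Q=0$ and $\lambda=(\delta+\langle N\rangle)/\langle a\rangle$.
\item[(II)] \emph{Two strains.} We fix $\lambda=R\delta$ with $R\in I$. With $A$ the primitive of $a-\langle a\rangle$ of mean zero, we set
\[
Q=\big(\lambda\langle a\rangle-\delta-\langle N\rangle\big)\frac{\e^{-\mu A}}{\langle\e^{-\mu A}\rangle}.
\]
\end{enumerate}
In both cases the mean of \eqref{Sv} vanishes identically, and the linearisation on the modes $k\neq0$ is $M(ik\omega)$. In case (II), equation \eqref{eqQ} holds exactly when $\langle a\rangle=1/\widetilde V$.

Let $\lambda_\infty=\delta_\infty$ in case (I) and $\lambda_\infty=R\delta_\infty$ in case (II). Then $W(ik\omega)$ tends to
\[
W_k=\lambda_\infty+i\Big(4\pi k-\frac\zeta k\Big),\qquad\text{where }\ \zeta=\frac{(\lambda_\infty-\delta_\infty)\mu_\infty}{4\pi}\in[0,\lambda_\infty).
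\]
Since $\Re W_1>0$, the affine map
\[
\Phi(\eta,\nu)=(\kappa+i\eta)W_1-\nu\mu_\infty
\]
is a bijection from $\R^2$ to $\mathbb C$. It vanishes at a point $(\eta_*,\nu_*)$ with $\nu_*=\kappa|W_1|^2/(\mu_\infty\lambda_\infty)$, and $\nu_*=\nu_0$ in case (I). Let $\mathcal P_r$ be the parallelogram $\{|\Re\Phi|\leq r,\ |\Im\Phi|\leq r\}$.

\begin{prop}\label{LS}
Let $r>0$ be small, then $p$ large, then $h>0$ small. For $(\eta,\nu)\in\mathcal P_r$ there is a real pair $(\varphi,v)\in\A^2$, continuous in $(h,\eta,\nu)$, such that
\begin{equation}\label{exp}
v=2h\cos\omega\theta+O_p(h^2),\qquad\varphi=1-2h\Re\Big(\frac{m(i\omega,0)}{\Delta(i\omega)}\e^{i\omega\theta}\Big)+O_p(h^2).
\end{equation}
It solves \eqref{S} if and only if $\widehat\Phi(h,\eta,\nu)=0$, where $\widehat\Phi$ is continuous and
\[
\widehat\Phi(h,\eta,\nu)=\Phi(\eta,\nu)+o(1)+O_p(h).
\]
Here $o(1)$ refers to $p\to\infty$. All the estimates are uniform on $\mathcal P_r$ and, in case (II), for $R\in I$.
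\end{prop}

The proof requires that the higher harmonics are not resonant.

\begin{lem}\label{nonres}
For $r$ small and $p$ large, $|D(ik\omega)|\geq|k|/C$ for all $|k|\geq2$ and $(\eta,\nu)\in\mathcal P_r$.
\end{lem}

\begin{proof}
By symmetry take $k>0$. Lemma~\ref{symbols}(b) gives $|N_*G(ik\omega)|\leq C$, which settles all $k\geq k_0$, for some $k_0$ independent of $p$. For each fixed $k\geq1$, Lemma~\ref{symbols}(c) gives, uniformly on $\mathcal P_r$,
\begin{equation}\label{Dlim}
D(ik\omega)\to W_k-\frac{\nu\mu_\infty}{k^2\kappa+ik\eta}.
\end{equation}
If this limit vanishes at $(\eta_*,\nu_*)$, then $k^2\kappa=\nu_*\mu_\infty\Re(1/W_k)$, that is $k|W_k|=|W_1|$. But for $k\geq2$, as $\zeta<\lambda_\infty$,
\[
k^2|W_k|^2-|W_1|^2=(k^2-1)\big(\lambda_\infty^2-8\pi\zeta+16\pi^2(k^2+1)\big)>(k^2-1)(\lambda_\infty-4\pi)^2\geq0 .
\]
So for small $r$ the limits with $2\leq k<k_0$ do not vanish on $\mathcal P_r$.
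\end{proof}

\begin{proof}[Proof of Proposition~\ref{LS}]
We prescribe the Fourier coefficients $\varphi_0=1$ and $v_{\pm1}=h$. For the other coefficients we solve $\varphi=K[a]\varphi$ together with the modes $|k|\geq2$ of \eqref{Sv}. The linearisation acts on $v_0$ as $m(0,0)$, on $\varphi_{\pm1}$ as $\Delta(\pm i\omega)$, and on $(\varphi_k,v_k)$, $|k|\geq2$, as $M(ik\omega)$. By Lemmas~\ref{symbols}(a,b) and \ref{nonres} its inverse is bounded, uniformly in the parameters once $p$ is fixed. As in Proposition~\ref{unstable}, the contraction principle gives a real solution that differs from the solution of the linearised equations by $O_p(h^2)$. This is \eqref{exp}.

At each fixed point of $\A^2$ the contraction is continuous in $(h,\eta,\nu)$. Indeed the delays and the multipliers are strongly continuous in $\omega$, and all the integrals and series are uniformly dominated. Hence the solution is continuous in these parameters.

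It remains to satisfy mode $1$ of \eqref{Sv}, mode $-1$ being its conjugate. That mode equals $hD(i\omega)/(i\omega+1)+O_p(h^2)$. We define $\widehat\Phi$ as its product with $(\kappa+i\eta)(i\omega+1)/h$, and conclude by \eqref{Dlim} with $k=1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
For (i), the equilibrium has $N_*=\delta(R-1)$, which is at least $(1+\varepsilon/2)\nu_0/p$ for large $p$. Proposition~\ref{unstable} provides a solution of \eqref{S}. Proposition~\ref{scalar} turns it into a solution of \eqref{prion} in the time $t=\int_0^\theta a$, and $t\to-\infty$ with $\theta$. Its polymer density is a series of exponentials with summable coefficients in $\Leb^1((1+\beta)\diff x)$, by Lemma~\ref{duhamel}. The constant term is the equilibrium and all the other terms vanish as $\theta\to-\infty$.

For (ii), use Proposition~\ref{LS} in case (I). For $p$ large and then $h$ small, $|\widehat\Phi-\Phi|<r$ on $\mathcal P_r$. So $\Re\widehat\Phi$ and $\Im\widehat\Phi$ take opposite signs on the corresponding opposite sides, and the Poincar\'e--Miranda theorem gives a zero of $\widehat\Phi$. By \eqref{exp} the resulting solution is nonconstant and has $\varphi>0$. It corresponds to
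\[
R=\frac\lambda\delta=1+\frac{\nu}{p\,\delta}+O_p(h^2),\qquad \mu t_0=\frac{2\pi\mu}\omega\langle a\rangle .
\]
Taking $r$ small, $p$ large and $h$ small, in this order, makes $\gamma(R-1)$ as close as we wish to $\nu_0/\delta_\infty=c_*$, and $\mu t_0$ as close as we wish to $\log2$.
\end{proof}

\section{Competition between two strains}\label{sec:two}

The second strain responds only to the mean $\langle a\rangle$. The first one also responds to the phase of the oscillation, and this shifts the mean at which it breaks even.

\begin{lem}\label{mean}
The solution given by Proposition~\ref{LS} satisfies
\[
\langle a\rangle-1=h^2\big(\chi(\eta)+o(1)+O_p(h)\big),\qquad\chi(\eta)=2\Re\frac{\mu_\infty+4\pi i}{\kappa+i\eta}.
\]
\end{lem}

\begin{proof}
We expand the mean of $K[a]\varphi-\varphi=0$ to second order in $a-1$ and $\varphi-1$. By \eqref{exp} and $\Delta(0)=0$, with $s=i\omega$,
\begin{equation}\label{second}
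m(0,0)\big(\langle a\rangle-1\big)+2h^2\Re\frac{m(s,0)\,m(-s,s)}{\Delta(s)}+q\,h^2=O_p(h^3),
\end{equation}
where $q$ is the coefficient of $z^2$ in $F_p(z)=\langle K[1+2z\cos\omega\theta]1\rangle$.

We claim that $q\to0$. The functions $F_p$ are holomorphic and uniformly bounded for $|z|<1/4$. For real $z$, substitute $x=y^{1/p}$ in \eqref{K} and let $p\to\infty$. The limit $a=1+2z\cos4\pi\theta$ has integral $1/2$ over any interval of length $1/2$. With $\hat a=a(\theta-b+\frac12)$, dominated convergence shows that the right-hand side of \eqref{K}, for $\varphi=1$, tends to
\[
2\e^{-\mu_\infty/2}\int_0^\infty\hat a\,\e^{-\hat ay}\diff y=1 .
\]
So $F_p\to1$ on $(-\frac14,\frac14)$, and Vitali's theorem proves the claim.

Finally, Lemma~\ref{symbols} gives $m(0,0)\to-\mu_\infty/2$ and
\[
\frac{m(s,0)m(-s,s)}{\Delta(s)}\to\frac{\mu_\infty(\mu_\infty+4\pi i)}{2(\kappa+i\eta)},
\]
which we insert in \eqref{second}.
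\end{proof}

\begin{proof}[Proof of Theorem~\ref{coex}]
We are in case (II). Since $\kappa+i\eta_*=\nu_*\mu_\infty/W_1$,
\[
\chi_*:=\chi(\eta_*)=\frac{2\Re\big((\mu_\infty+4\pi i)W_1\big)}{\nu_*\mu_\infty}
=\frac{2\big(\mu_\infty\delta_\infty(2R-1)-16\pi^2\big)}{\nu_*\mu_\infty}.
\]
This number has the sign of $R-R^\dagger$ and is bounded away from $0$ for $R\in I$. By hypothesis $\vartheta=1/\widetilde V-1$ has the same sign. Choose $r$ so small that $|\chi(\eta)/\chi_*-1|\leq1/4$ on $\mathcal P_r$, and then $p$ large. For $\varrho\in[\frac12,\frac32]$ put $h=\varrho\sqrt{\vartheta/\chi_*}$. We have to solve
\[
\Re\widehat\Phi=0,\qquad\Im\widehat\Phi=0,\qquad\frac{\langle a\rangle-1}\vartheta-1=0
\]
for $(\eta,\nu,\varrho)\in\mathcal P_r\times[\frac12,\frac32]$. Let $|\vartheta|$ be small. The first two functions change sign across $\mathcal P_r$, as in the proof of Theorem~\ref{main}. By Lemma~\ref{mean} the third is close to $\varrho^2\chi(\eta)/\chi_*-1$, so it is negative at $\varrho=\frac12$ and positive at $\varrho=\frac32$. The Poincar\'e--Miranda theorem gives a common zero, hence a periodic solution of \eqref{equ}--\eqref{eqQ}. On it $N=\nu/p+O_p(h)$ and $Q=\delta(R-1)-\nu/p+O_p(h)$ are both positive. Every choice made above is uniform for $R\in I$.
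\end{proof}

\section{Discussion and perspectives}\label{sec:disc}

A unique endemic equilibrium and an increasing Perron eigenvalue do not imply stability for the prion equation, even with mass-action incidence and power-law coefficients. Any general convergence theorem must therefore restrict the splitting rate or the fragmentation kernel. Since $d=1$ is allowed, the same applies to stability and to competitive exclusion in the size-structured chemostat.

Our results are asymptotic in $\gamma$. We give no explicit admissible exponent, and the constant $c_*$ is large, about $3.9\times10^3$ for $d=1$. We have not determined the stability of the periodic solutions. With one strain we construct them only near the onset of instability, and one may ask whether they exist for all larger $R$.

The resonance also relies on equal splitting. With uniform breakage the time between two generations stays random however steep $\beta$ is, and our argument does not apply. Global stability for that kernel and a general increasing $\beta$ is not settled here.

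\end{document}
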